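\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Five Thin Ovals and their Tritangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space sextic with five ovals has $120$ real tritangent planes. Kulkarni, Ren,
Sayyary Namin and Sturmfels showed by computer that the number of planes with
three real contact points takes every value from $84$ to $120$. We give a short
proof by hand. One pencil of curves on an ellipsoid, close to a double twisted
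cubic, realizes every value from $80$ to $120$. By a bound of Kummer, no other
value is possible.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{space sextic} is a smooth complete intersection $C=Q\cap K$ of a real
quadric and a real cubic in $\PP^3$. It is a canonical curve of genus $4$, so
its real locus has at most five connected components, called \emph{ovals}. The
quadric $Q$ will be smooth for all our sextics. A complex plane is then a
\emph{tritangent} if it cuts out a divisor of the form $2D$ on $C$. It is
\emph{totally real} if $D$ consists of three distinct real points.

We need one classical fact about these planes \cite[Theorem 2.2]{HL}.
\begin{itemize}
\item[$(*)$] \emph{A space sextic on a smooth quadric has exactly $120$
tritangents, and none of their contact divisors $D$ lies on a line.}
\end{itemize}
Here is the reason. A line containing $D$ would lie in both $Q$ and the plane.
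The plane would then meet $Q$ in two distinct lines, each cutting out $D$ on
$C$, which is absurd. Thus $h^0(D)=1$ by Riemann--Roch, and the tritangents
correspond to the odd theta characteristics of $C$. There are
$2^3(2^4-1)=120$ of those \cite{Mum}.

The question of how many tritangents can be totally real goes back to Emch
\cite{Emch}. Harris and Len \cite{HL} found $108$ on his curve and asked whether
$120$ can occur. Kulkarni, Ren, Sayyary Namin and Sturmfels
\cite[Theorem 1.1]{KRSS} proved that every integer from $84$ to $120$ occurs on
an open semialgebraic set of curves with five ovals. For each of these $37$
values they found a del Pezzo surface of degree one and tested its $120$ pairs
of exceptional curves by computer. Cueto, Len, Markwig and Ren \cite{CLMR}
recently obtained the value $120$ from a theory of tropical lifting. In the
other direction, Kummer \cite[\S4]{Kum} proved that five ovals force at least
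$80$ totally real tritangents. The values $80,\ldots,83$ were left open in
\cite{HKSS,Kum}, and we know of no earlier curves that attain them. We prove
the theorem of \cite{KRSS} together with these four cases.

\begin{theorem}\label{thm:main}
For every integer $m$ with $80\le m\le120$, there is a nonempty open
semialgebraic set of pairs $(Q,K)\in\PP^9_\RR\times\PP^{19}_\RR$ for which
$Q\cap K$ is a space sextic with five ovals and exactly $m$ totally real
tritangents.
\end{theorem}

In particular, Kummer's bound is sharp. This answers, in the negative, the
question in \cite[\S6, Problem 2]{KRSS} whether $84$ is the minimum. Apart from
$(*)$, the proof uses only Harnack's inequality and the implicit function
theorem. The one numerical check is that twenty integers are distinct.

Several ideas behind the construction are borrowed. Canonical curves that
approach a hyperelliptic curve converge to a double rational normal curve
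\cite{Fong}. Caporaso and Sernesi \cite[\S4]{CS} describe limits of theta
hyperplanes when, in addition, the Weierstrass points collide in pairs. Kummer
\cite[\S4]{Kum} counts the totally real odd theta characteristics of
hyperelliptic curves; for genus $4$ with ten real Weierstrass points his
formula gives $\binom{10}{3}=120$. The plan of reaching the intermediate values
by crossing one wall at a time is proposed at the end of \cite[\S2]{KRSS}. Our
contribution is a scaling in which the walls can be located and told apart by
hand.

Section 2 constructs the pencil and its five ovals. Section 3 finds all $120$
tritangents. In Section 4 we move along the pencil and prove
Theorem~\ref{thm:main}. Section 5 lists some open problems.

\section{Five Points on a Twisted Cubic}

Throughout, \emph{analytic} means holomorphic and compatible with complex
conjugation. Fix the numbers $(b_1,\ldots,b_5)=(-4,-3,-1,3,5)$ and the
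polynomial
\[
P(x)\,=\,\prod_{i=1}^5(x-b_i)\,=\,x^5-30x^3-20x^2+189x+180 .
\]
In affine coordinates $x,y,z$ on $\PP^3$, put
\[
L=-30z-20y+189x+180,\qquad U=xy-z,\qquad V=yz+L .
\]
On the twisted cubic $(x,x^2,x^3)$ we have $U=0$ and $V=P(x)$. For $\eps,t>0$,
let $C_{\eps,t}\subset\PP^3$ be the intersection of the surfaces
\begin{align*}
Q_\eps&:\quad y\,=\,x^2+\eps^2z^2,\\
K_{\eps,t}&:\quad y^3-2xyz+z^2+\eps^2L\,(2yz+L)\,=\,t^2\eps^4 .
\end{align*}
The quadric $Q_\eps$ is smooth and projectively equivalent over $\RR$ to a
sphere. On it we have $y^3=x^2y^2+\eps^2y^2z^2$. Hence, on the affine part of
$Q_\eps$, our curve has the equation
\begin{equation}\label{eq:curve}
U^2+\eps^2V^2\,=\,t^2\eps^4 .
\end{equation}

For every $\eps$, including $\eps=0$, the functions $x,z$ are coordinates on
the affine part of $Q_\eps$. When $\eps=0$ we have $U=x^3-z$, and $V$ restricts
to $P(x)$ on $\{U=0\}$. The roots of $P$ are simple, so $(U,V)$ are local
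coordinates on $Q_0$ at each of the five points $(b_i,b_i^2,b_i^3)$. The inverse
function theorem now gives five disjoint charts on $Q_\eps$ for all small
$\eps$. In each of them, $(U,V)$ ranges over a fixed neighborhood of
$0\in\CC^2$, and $x,y,z$ are analytic functions of $(U,V,\eps)$. In the $i$th
chart, equation \eqref{eq:curve} defines a thin ellipse $O_i$. We parametrize
it, and the complex curve around it, by
\begin{equation}\label{eq:param}
U=t\eps^2\cos\ph,\qquad V=t\eps\sin\ph .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $t>0$ stay bounded and let $\eps>0$ be small. Then $C_{\eps,t}$ is a space
sextic, and its ovals are $O_1,\ldots,O_5$.
\end{lemma}

\begin{proof}
The curve has bidegree $(3,3)$ on $Q_\eps$. Each $O_i$ consists of smooth points,
so it lies on a single irreducible component, and that component is real.
Conjugation swaps the two rulings of $Q_\eps$. A real component therefore has
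bidegree $(d,d)$ and arithmetic genus $(d-1)^2$. Harnack's inequality states
that a smooth irreducible real projective curve of genus $g$ has at most $g+1$
ovals. Applied to the normalization, it shows that a component with $d=1$ or
$d=2$ carries at most $d$ of the ellipses. Such components account for at most
three ellipses in total. So $C_{\eps,t}$ is reduced and irreducible, and its
normalization has genus at least $4$. This equals the arithmetic genus, so the
curve is smooth, and it has no sixth oval.
\end{proof}

We next expand the equation of a plane along the ovals. To the plane $\ell=0$
we attach a cubic polynomial $g$, where
\[
\ell\,=\,z+\alpha y+\beta x+\gamma,\qquad
g(x)\,=\,x^3+\alpha x^2+\beta x+\gamma .
\]
In the $i$th chart, write $\ell\equiv A_i+B_iV+E_iV^2+F_iU$ modulo the ideal
$\langle V^3,UV,U^2\rangle$. The four coefficients are affine-linear in
$(\alpha,\beta,\gamma)$ and analytic in $\eps$. Substituting \eqref{eq:param}
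gives
\begin{equation}\label{eq:expand}
\ell\,=\,A_i+\eps\,tB_i\sin\ph
+\eps^2\bigl(t^2E_i\sin^2\ph+tF_i\cos\ph\bigr)+\eps^3R_i ,
\end{equation}
where $R_i$ is analytic in $(\ph,\alpha,\beta,\gamma,t,\eps)$. On $Q_0$ we have
$\ell=g(x)-U$. Thus, at $\eps=0$,
\begin{equation}\label{eq:coeffs}
A_i=g(b_i),\quad B_i=\frac{g'(b_i)}{P'(b_i)};\qquad
\text{if }g'(b_i)=0\text{ then }\;
E_i=\frac{g''(b_i)}{2P'(b_i)^2},\quad F_i=-1 .
\end{equation}
A monic cubic is determined by three values, or by two values and the derivative
at one of the two points. So, for distinct $i,j,k$, either of the triples
$(A_i,A_j,A_k)$ and $(A_i,B_i,A_j)$ can replace $(\alpha,\beta,\gamma)$ as
coordinates on our space of planes. This holds at $\eps=0$ and hence for all
small $\eps$.

\begin{remark}
The family has the following origin, which the proof does not use. Put
$U=\eps W$ and $\delta=t\eps$ in \eqref{eq:curve}. Letting $\eps\to0$ with
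$\delta$ fixed gives the hyperelliptic curve $W^2=\delta^2-P(x)^2$. Letting
$\delta\to0$ with $\eps$ fixed shrinks the ovals to points. We let $\eps$ and
$\delta$ tend to zero together, and their ratio $t$ interpolates between these
two limits.
\end{remark}

\section{Finding All Tritangents}

We shall solve the tangency conditions for the leading term of
\eqref{eq:expand} and then perturb. The following form of the implicit function
theorem allows contact points to collide.

\begin{lemma}\label{lem:square}
Let $\Delta\subset\CC$ be a closed disc with real center. Let $f(\ph;p,\mu)$ be
analytic for $\ph$ near $\Delta$ and $(p,\mu)$ near a point
$(p_0,\mu_0)\in\RR^n\times\RR^s$. Assume that, at $(p_0,\mu_0)$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f=uh_0^2$, where $u$ has no zero on $\Delta$ and $h_0$ is a real monic
polynomial of degree $n$ with all its roots inside $\Delta$;
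\item the $n$ partial derivatives of $f$ with respect to $p$ are linearly
independent modulo $h_0$.
\end{enumerate}
Then, for real $\mu$ near $\mu_0$, there is a unique real pair $(p,h)$ near
$(p_0,h_0)$, with $h$ monic of degree $n$, such that $h^2$ divides
$f(\,\cdot\,;p,\mu)$ on $\Delta$. This pair is analytic in $\mu$.
\end{lemma}

\begin{proof}
The remainder of $f$ on division by $h^2$ is the polynomial
\[
\frac1{2\pi\sqrt{-1}}\oint_{\partial\Delta}
\frac{f(\zeta;p,\mu)}{h(\zeta)^2}\cdot
\frac{h(\zeta)^2-h(\ph)^2}{\zeta-\ph}\,d\zeta .
\]
Its vanishing amounts to $2n$ analytic equations in the $2n$ unknowns $(p,h)$.
A vector $(\dot p,\dot h)$ is in the kernel of their Jacobian at the base point
exactly when
\[
\dot p\cdot\partial_pf-2uh_0\dot h\,\equiv\,0 \pmod{h_0^2}.
\]
Reducing modulo $h_0$ gives $\dot p=0$, by (ii). Then $h_0$ divides $\dot h$,
whose degree is less than $n$, so $\dot h=0$. The implicit function theorem
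applies.
\end{proof}

The answer is governed by twenty \emph{thresholds}, one for each ordered pair
$i\ne j$:
\[
t_{ij}\,=\,\frac{P'(b_i)^2}{2\,|b_i-b_j|}.
\]

\begin{proposition}\label{prop:all}
Fix $t_0>0$. For $(t,\eps)$ near $(t_0,0)$ with $\eps>0$, all tritangents of
$C_{\eps,t}$ are real. Eighty of them touch three different ovals. The other
forty can be labeled $H_{ij}^\pm$, for $i\neq j$, and there are functions
$\sigma_{ij}^\pm(t,\eps)$, analytic near $(t_0,0)$, with these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma_{ij}^\pm<1$ then $H_{ij}^\pm$ is totally real. If
$\sigma_{ij}^\pm>1$ then it has one real contact point and a conjugate pair of
non-real contact points.
\item $\sigma_{ij}^\pm(t,0)=t_{ij}/t$.
\item $\sigma_{ij}^+(t,\eps)\neq\sigma_{ij}^-(t,\eps)$ whenever $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct planes of two types, named as in \cite[\S3]{HL}.

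\smallskip\noindent
\emph{Type $(1,1,1)$.} Choose three distinct indices $i,j,k$, and consider the
plane with
\[
A_i=\eps r_i,\qquad A_j=\eps r_j,\qquad A_k=\eps r_k .
\]
At $\eps=0$ its cubic is $g=(x-b_i)(x-b_j)(x-b_k)$, whatever $r_i,r_j,r_k$ are.
By \eqref{eq:expand}, the function $f=\ell/\eps$ along $O_i$ is analytic, and at
$\eps=0$ it equals
\begin{equation}\label{eq:single}
r_i+tB_i\sin\ph,\qquad\text{where }\,B_i=g'(b_i)/P'(b_i)\neq0 .
\end{equation}
For $r_i=\pm tB_i$ this has a double zero at $\ph=\mp\pi/2$, and its derivative
in $r_i$ is $1$. For either sign, Lemma~\ref{lem:square} with $n=1$ gives $r_i$
as an analytic function of the other parameters, such that the plane touches
$O_i$ at a real point. We then solve for $r_j$ and for $r_k$ in the same way.
This yields $2^3\binom53=80$ real planes, each touching three ovals.

\smallskip\noindent
\emph{Type $(2,1)$: the first two contacts.} Choose $i\ne j$, and consider the
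plane with
\[
A_i=\eps^2p,\qquad B_i=\eps q,\qquad A_j=c ,
\]
where $c$ is a small free parameter. At $\eps=0$ its cubic is
$g=(x-b_i)^2\bigl(x-b_j+c/(b_i-b_j)^2\bigr)$. By \eqref{eq:expand} and
\eqref{eq:coeffs}, the function $f=\ell/\eps^2$ along $O_i$ is analytic, and at
$\eps=0$ it equals
\[
p+qt\sin\ph+\kappa t^2\sin^2\ph-t\cos\ph,\qquad\text{where }\,
\kappa=\kappa(c)=\frac{b_i-b_j+c/(b_i-b_j)^2}{P'(b_i)^2}\neq0 .
\]
For $q=0$ and $p=-\kappa t^2-1/(4\kappa)$, this expression becomes
\begin{equation}\label{eq:double}
-\kappa\Bigl(t\cos\ph+\frac1{2\kappa}\Bigr)^2 .
\end{equation}
Put $\ph_0=0$ if $\kappa<0$ and $\ph_0=\pi$ if $\kappa>0$. Modulo $2\pi$, the
zeros of \eqref{eq:double} are $\ph_0\pm\psi$, where
$\cos\psi=1/(2|\kappa|t)$ and $\psi$ is either in $[0,\pi/2)$ or purely
imaginary.

We apply Lemma~\ref{lem:square} with $n=2$, unknowns $(p,q)$, and parameters
$\mu=(c,t,\eps)$ near $(0,t_0,0)$. Take $h_0=(\ph-\ph_0)^2-\psi^2$, and let
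$\Delta$ have center $\ph_0$ and radius slightly larger than $|\psi|$. Then (i)
holds. Condition (ii) asks that $1$ and $\sin\ph$ be independent modulo $h_0$.
This is true because $\sin\ph$ takes opposite nonzero values at the roots of
$h_0$ if $\psi\ne0$, and it has a simple zero at $\ph_0$ if $\psi=0$.

We obtain real planes $H(c,t,\eps)$, analytic in all three parameters, with two
contacts in the $i$th chart. These are at the roots $\ph_1,\ph_2$ of a real
quadratic polynomial $h$. Set
\[
\sigma(c,t,\eps)\,=\,\cos\frac{\ph_1-\ph_2}{2}.
\]
This is an entire function of the discriminant $(\ph_1-\ph_2)^2$ of $h$, so it
is analytic. At $\eps=0$, uniqueness in Lemma~\ref{lem:square} shows that the
solution is the one in \eqref{eq:double}. Hence
\begin{equation}\label{eq:sigma}
\sigma(c,t,0)\,=\,\frac1{2\,|\kappa(c)|\,t}.
\end{equation}
Since $\kappa$ is a non-constant affine function of $c$, we have $\sigma>0$ and
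$\partial\sigma/\partial c\ne0$ on a box around $(0,t_0,0)$.

Real roots give $\sigma\le1$, while non-real conjugate roots give
$\sigma=\cosh(\operatorname{Im}\ph_1)>1$. So, if $0<\sigma<1$, the roots are
real and distinct modulo $2\pi$, and \eqref{eq:param} gives two distinct real
contact points. If $\sigma>1$, it gives a conjugate pair of non-real contact
points.

\smallskip\noindent
\emph{Type $(2,1)$: the third contact.} Now substitute $c=\eps r_j$ in
$H(c,t,\eps)$. At $\eps=0$ the cubic is $g=(x-b_i)^2(x-b_j)$, which has a simple
root at $b_j$. So $\ell/\eps$ along $O_j$ is again of the form
\eqref{eq:single} at $\eps=0$. Lemma~\ref{lem:square} gives two analytic
functions $r_j^\pm(t,\eps)$, with $r_j^\pm(t,0)=\pm t\,g'(b_j)/P'(b_j)$, for
which the plane also touches $O_j$ at a real point. Define
\[
H_{ij}^\pm=H(\eps r_j^\pm,t,\eps),\qquad
\sigma_{ij}^\pm=\sigma(\eps r_j^\pm,t,\eps).
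\]
We have already proved (a), and (b) is \eqref{eq:sigma} at $c=0$. Property (c)
holds because $\eps r_j^+\ne\eps r_j^-$ and $\sigma$ is strictly monotone
in $c$.

\smallskip
Each of the $80+40$ planes has three contacts, counted with multiplicity, with a
curve of degree six. So each is a tritangent. For small $\eps>0$ they are
distinct, since any two differ either in their limiting cubic $g$ or in the
limit of some $A_j/\eps$. By Lemma~\ref{lem:smooth} and $(*)$, there are no
other tritangents.
\end{proof}

\section{Crossing the Walls}

Table~\ref{tab:thresholds} shows that the twenty thresholds are distinct. The
roots $b_i$ were chosen to achieve this.

\begin{table}[ht]
\[
\begin{array}{rr|rrrrr}
b_i & P'(b_i) & b_j=-4 & -3 & -1 & 3 & 5\\ \hline
-4 & 189  &        & 35721 & 11907  & 5103   & 3969\\
-3 & -96  & 9216   &       & 4608   & 1536   & 1152\\
-1 & 144  & 6912   & 10368 &        & 5184   & 3456\\
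3  & -336 & 16128  & 18816 & 28224  &        & 56448\\
5  & 864  & 82944  & 93312 & 124416 & 373248 &
\end{array}
\]
\caption{The integers $2t_{ij}=P'(b_i)^2/|b_i-b_j|$.}
\label{tab:thresholds}
\end{table}

\begin{example}
Fix $t>0$ that is not a threshold. For all small $\eps>0$,
Proposition~\ref{prop:all} shows that $C_{\eps,t}$ has exactly
$80+2\cdot\#\{(i,j):t_{ij}<t\}$ totally real tritangents. Thus $t=1$ gives $80$,
$t=1000$ gives $84$, and $t=200000$ gives $120$.
\end{example}

The odd values will come from property (c). To pass from single curves to open
sets we use a standard perturbation argument, as in \cite[\S2]{KRSS}.

\begin{lemma}\label{lem:open}
Let $C=Q\cap K$ be a space sextic on a smooth quadric. Suppose that each
tritangent is real and has three distinct contact points. Then all real pairs
near $(Q,K)$ define space sextics with the same number of ovals, and the same
number of totally real tritangents, as $C$.
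\end{lemma}

\begin{proof}
A small real perturbation keeps $Q$ and $C$ smooth, and it preserves the number
of ovals. Let $H$ be a tritangent with contact points $X_1,X_2,X_3$. Choose real
affine coordinates in which these points are finite and $H=\{z=0\}$. Nearby
complex planes have equations $z+\lambda(x,y)=0$, with $\lambda$ affine-linear
and small. On a nearby curve, $z+\lambda$ has a unique critical point near each
$X_a$. The critical value $v_a$ is holomorphic in $\lambda$ and in the equations
of the curve. At $(H,C)$, the derivative of $(v_1,v_2,v_3)$ with respect to
$\lambda$ is evaluation at $X_1,X_2,X_3$. This map is invertible, because the
three points are not collinear by $(*)$.

So every nearby curve has a unique plane near $H$ with $v_1=v_2=v_3=0$, and that
plane is a tritangent. For a real curve, uniqueness forces the plane to be real,
and its contact point near $X_a$ is real if and only if $X_a$ is. The $120$
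planes obtained in this way are distinct. By $(*)$, they are all the tritangents
of the new curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1\le k\le20$, and let $t_0=t_{ij}$ be the $k$th smallest threshold. Apply
Proposition~\ref{prop:all} at $t_0$. Choose a short interval $[t',t'']$ that
has $t_0$ in its interior and contains no other threshold. Then take $\eps>0$
small.

Consider the $38$ functions attached to pairs other than $(i,j)$. By (b),
exactly $2k-2$ of them are less than $1$ throughout $[t',t'']$, and the rest are
greater than $1$ throughout. The two functions $\sigma_{ij}^\pm$ are both greater
than $1$ at $t'$, and both less than $1$ at $t''$. Hence
\[
\sigma_{ij}^+(t^*,\eps)+\sigma_{ij}^-(t^*,\eps)\,=\,2
\qquad\text{for some }t^*\in(t',t'').
\]
The two summands are different by (c), so one is less than $1$ and the other is
greater than $1$. By (a), the curves $C_{\eps,t'}$, $C_{\eps,t^*}$ and
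$C_{\eps,t''}$ have exactly
\[
78+2k,\qquad 79+2k,\qquad 80+2k
\]
totally real tritangents. As $k$ runs from $1$ to $20$, these numbers cover all
integers from $80$ to $120$. Each of the curves has five ovals by
Lemma~\ref{lem:smooth}, and it satisfies the hypothesis of Lemma~\ref{lem:open}
by Proposition~\ref{prop:all}. A small open ball around its pair $(Q,K)$ is the
required semialgebraic set.
\end{proof}

Only twenty values of $t_0$ were used, so the same $\eps$ works for all of them.
Thus all $41$ counts occur in a single pencil on a single quadric $Q_\eps$.

\section{What Next?}

Theorem~\ref{thm:main} and Kummer's bound determine all possible numbers of
totally real tritangents for space sextics with five ovals. The construction
suggests four further problems.

\begin{enumerate}[leftmargin=*]
\item Our argument works for all sufficiently small $\eps$, but it gives no
numerical bound. Find an explicit $\eps$ for which the pencil realizes all $41$
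values.
\item Our curves lie on ellipsoids, while the examples in \cite[\S2]{KRSS} start
on a quadric cone. Which of the values $80,\ldots,83$ occur on a cone, and which
occur on a hyperboloid?
\item Replace some of the roots $b_i$ by conjugate pairs. Which of the counts in
\cite{HKSS,KRSS} for curves with fewer ovals can then be obtained by hand?
\item A real canonical curve of genus $g$ with $g+1$ ovals has between
$2^{g-1}\binom{g+1}{2}$ and $2^{g-1}(2^g-1)$ totally real odd theta
characteristics \cite{Kum}. Which numbers occur for $g\ge5$?
\end{enumerate}

\end{document}
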